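\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ex}{\mathit{exp}}
\newcommand{\sat}{\mathit{sat}}
\newcommand{\pr}{\mathit{pr}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\lr}{\mathrm{lr}}
\newcommand{\poly}{\mathit{poly}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{Multiple Mean-Payoff Objectives in Markov Decision Processes\\
without the Exponential Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Markov decision processes with $n$ mean-payoff objectives, each subject to an expectation constraint and a satisfaction (percentile) constraint. Chatterjee, K\v{r}et\'insk\'a and K\v{r}et\'insk\'y synthesize witness and $\eps$-witness strategies in time exponential in $n$. For rewards in $[0,1]$ and instances of size $M$, we compute $\eps$-witness strategies in quasi-polynomial time $M^{O(\eps^{-2}\log n)}$, with no loss in the expectations or the probabilities. If the probabilities may drop by $\eta$, the time is $M^{O(\eps^{-2}\log(1/\eta))}$, which for fixed $\eps,\eta$ is polynomial in both the model and the dimension. Exact witnesses take time $2^n\poly(M)$. We give a matching reduction for each of the three bounds. In particular, the base $2$ can be lowered if and only if it can be lowered for circuit satisfiability.
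\end{abstract}

\section{Introduction}

\head{MDPs and mean-payoff objectives.}
In a Markov decision process (MDP) a controller chooses actions, chance chooses successor states, and each action earns a vector of $n$ rewards. The mean payoff of a run is the long-run average of these vectors. An \emph{expectation} constraint bounds the expected mean payoff in one coordinate. A \emph{satisfaction} constraint asks that the mean payoff in one coordinate reach a given value with a given probability.

\head{The role of the dimension.}
Chatterjee, K\v{r}et\'insk\'a and K\v{r}et\'insk\'y \cite{CKK} treat $n$ constraints of each kind at once. Their main theorem characterizes realizability by a linear program with one copy of the MDP for each of the $2^n$ sets of value thresholds that a run may meet. The same program is used for $\eps$-witness strategies, which may miss the value and expectation thresholds by $\eps$. So both tasks take time exponential in $n$, as does their approximation of the Pareto curve.

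\head{Our problem.}
We ask how much of this cost is necessary. We allow an error $\eps\ge0$ in the value thresholds, measured relative to the range of the rewards, and an error $\eta\ge0$ in the probability thresholds.

\head{Our contributions.}
Let $M$ be the size of the instance.
\begin{itemize}
\item \emph{Algorithms.} We solve the problem in time $2^n\poly(M)$ for $\eps=\eta=0$, in time $M^{O(\eps^{-2}\log 2n)}$ for $\eps>0=\eta$, and in time $M^{O(\eps^{-2}\log(1/\eta))}$ for $\eps,\eta>0$. The algorithms are deterministic, use polynomial space, and meet the expectation constraints exactly. In general the time is $2^{O(E)}\poly(M)$, where
\begin{equation}\label{eq:E}
E=\min\Big\{\,n,\ \ \kappa\log\Big(2+\frac n\kappa\Big),\ \ \kappa\log\frac1\eta\,\Big\},
\qquad \kappa=\frac{\log M}{\eps^2}.
\end{equation}
Terms involving a division by zero are left out.
\item \emph{Hardness.} The exact problem has the same exponential base as circuit satisfiability. Under the Satisfiability Hypothesis of Stearns and Hunt, $E$ cannot be replaced by $E^{1-\gamma}$ in any parameter regime with $E\ge(\log M)^{1+\gamma}$. For fixed small $\eps,\eta$, the problem is as hard as finding cliques of size $\Omega(\eps^{-2}\log(1/\eta))$, which matches the degree of our polynomial.
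\item \emph{Pareto curve.} An additive $\eps$-approximation, with the value thresholds relaxed by $\eps$, can be computed in quasi-polynomial time.
\end{itemize}

\head{Technical contributions.}
We generate the columns of the linear program on demand, by the ellipsoid method with approximate separation in the manner of \cite{KK}. It then suffices to list a few candidate sets of thresholds. One list comes from the mistake bound of Winnow \cite{Lit}, by enumerating the positions of the mistakes as in \cite{BPS}. Another comes from sparse sampling \cite{Alt,LY}. Sampled frequencies violate the flow equations of the MDP and perturb the expectations, so we use these tools only to select the sets and never to replace a flow.

The reduction for fixed $\eps,\eta$ views an MDP as a public-coin verifier with small memory, a viewpoint due to Condon \cite{Con}. It combines the protocol of \cite{GKR}, a test for interleaved codes as in \cite{AHIV}, and a random-sign test related to that of \cite{DKM}.

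\head{Related work.}
Conjunctions of satisfaction constraints were proposed in \cite{FKR}. Expectation constraints and a single joint satisfaction constraint were solved separately in \cite{BBCFK}. The general algorithms, those of \cite{CKK} and (without expectations) of \cite{RRS}, are exponential in the number of constraints, and we know of no faster ones. The hardness result of \cite{CKK} is NP-hardness in the presence of an additional joint constraint.

The closest approximation results concern satisfying many linear inequalities by one point of a simplex. Cheng et al.\ \cite{CCD} give a bicriteria polynomial-time scheme for this task. Castiglioni, Celli and Gatti \cite{CCG} prove a quasi-polynomial lower bound when the number of inequalities may not drop, and give a quasi-polynomial scheme for a related signalling problem. Diakonikolas, Kane and Manurangsi \cite{DKM} use mistake bounds to learn halfspaces with a margin, and show that the exponent must be quadratic in the inverse margin. These lower bounds assume the Exponential Time Hypothesis or its gap version. That hypothesis has recently been reported to be false (see \cite{MIT}), and we do not use it.

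\section{Preliminaries}

\subsection{Basic definitions}

We write $[n]=\{1,\dots,n\}$ and $\log=\log_2$. Vectors are compared coordinatewise, a scalar added to a vector is added to each coordinate, and $\lambda(N)=\sum_{i\in N}\lambda_i$.

\head{Markov decision processes.}
An MDP $G=(S,A,\Act,\delta,s_0)$ has finitely many states and actions and an initial state $s_0$. The non-empty sets $\Act(s)$ partition $A$, and $\delta(a)$ is the distribution of the state that follows action $a$. We assume $|A|\ge2$. A strategy $\sigma$ maps each history to a distribution on the enabled actions, and induces a measure $\PP^\sigma$ on runs. For $r\colon A\to\mathbb Q^n$, a run with actions $a_1a_2\cdots$ has mean payoff
\[
\lr_i=\liminf_{T\to\infty}\frac1T\sum_{j=1}^Tr_i(a_j),\qquad i\in[n].
\]

\head{End components and flows.}
An end component is a strongly connected sub-MDP whose actions cannot leave it. The maximal ones (MECs) are disjoint and computable in polynomial time. A \emph{flow} of a MEC $C$ is a probability distribution $x$ on $A$, supported on the actions of $C$, such that $\sum_ax_a\delta(a)(s)=\sum_{a\in\Act(s)}x_a$ for all $s$. The flows of $C$ form a polytope $P_C$. For any distribution $x$ on $A$ we put $r(x)=\sum_ax_ar(a)$.

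\subsection{Problem statement}

An \emph{instance} consists of an MDP, rewards $r\colon A\to[0,1]^n$, and vectors $\ex\in\mathbb Q^n$ and $\sat,\pr\in[0,1]^n$. All numbers are rational and written in binary, and $M$ is the total length. Arbitrary rewards are brought into this form by rescaling each coordinate; the error $\eps$ below is then relative to the range of that coordinate.

Let $\eps\in[0,1]$ and $\eta\in[0,\frac12]$ be rationals of length polynomial in $M$. A strategy $\sigma$ is an \emph{$(\eps,\eta)$-witness} if for all $i\in[n]$
\[
\EE^\sigma[\lr_i]\ge\ex_i\qquad\text{and}\qquad\PP^\sigma[\lr_i\ge\sat_i-\eps]\ge\pr_i-\eta .
\]
The instance is \emph{realizable} if it has a $(0,0)$-witness. Deciding this is the problem called (multi-quant-conjunctive) in \cite{CKK}. Every $(\eps,0)$-witness is an $\eps$-witness in the sense of that paper.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
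\textbf{$(\eps,\eta)$-synthesis:} Construct an $(\eps,\eta)$-witness, or correctly report that the instance is not realizable.

\smallskip
\textbf{$(\eps,\eta)$-gap problem:} Accept if the instance is realizable, and reject if it has no $(\eps,\eta)$-witness.}}
\medskip

Our algorithms solve the first problem and hence the second. Our reductions target the second. They have $\ex=0$, so they also apply if the expectations are relaxed.

\section{Solution}

\subsection{Previous results}

The system $L(\ex,\sat,\pr)$ of \cite{CKK} has non-negative variables $y_a$, $y_{s,N}$, $x_{a,N}$. With $s$ ranging over states, $C$ over MECs and $N$ over subsets of $[n]$, its constraints are:
\begin{enumerate}
\item $\mathbf 1[s=s_0]+\sum_ay_a\delta(a)(s)=\sum_{a\in\Act(s)}y_a+\sum_Ny_{s,N}$ for all $s$;
\item $\sum_C\sum_{s\in C}\sum_Ny_{s,N}=1$;
\item $\sum_{s\in C}y_{s,N}=\sum_{a\in C}x_{a,N}$ for all $C,N$;
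\item $\sum_ax_{a,N}\delta(a)(s)=\sum_{a\in\Act(s)}x_{a,N}$ for all $s,N$;
\item $\sum_{a,N}x_{a,N}r(a)\ge\ex$;
\item $\sum_{a\in C}x_{a,N}(r_i(a)-\sat_i)\ge0$ for all $C,N$ and $i\in N$;
\item $\sum_a\sum_{N\ni i}x_{a,N}\ge\pr_i$ for all $i$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 3.1 and Lemma 5.1]{CKK}}]\label{thm:old}
A strategy meeting the thresholds $\ex,\sat,\pr$ exists if and only if $L(\ex,\sat,\pr)$ is feasible, and such a strategy can be constructed from any solution. In any solution, $x_{a,N}=0$ for the actions $a$ outside MECs.
\end{theorem}

\subsection{Our solution}

\begin{theorem}\label{thm:main}
The $(\eps,\eta)$-synthesis problem can be solved deterministically in polynomial space and time $T\cdot\poly(M)$, for each of the following values of $T$:
\begin{enumerate}
\item $T=2^n$;
\item $T=\sum_{j\le k}\binom nj$ with $k=\lceil16\eps^{-2}\rceil\lceil\log|A|\rceil$, if $\eps>0$;
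\item $T=|A|^t$ with $t=\lceil5\eps^{-2}\rceil\lceil\log(4/\eta)\rceil$, if $\eps,\eta>0$.
\end{enumerate}
The witness is returned as a solution to $L(\ex,\sat-\eps,\pr-\eta)$ with polynomially many non-zero variables.
\end{theorem}

Since $\sum_{j\le k}\binom nj\le(e(1+n/k))^k$, the least of these values is $2^{O(E)}$ with $E$ as in \eqref{eq:E}.

For the converse direction we need two notions. The \emph{Satisfiability Hypothesis} (SH) \cite{SH,MIT} says that for no $\gamma>0$ can 3-SAT with $m$ clauses be decided in time $2^{O(m^{1-\gamma})}$. A \emph{regime} is a triple of functions $n(M),\eps(M),\eta(M)$, computable in time $\poly(M)$, with $n(M)\le M^{1/10}$ and $E(M+1)\le2E(M)$. The input in a regime is $M$ together with an instance of length at most $M$ and dimension at most $n(M)$. The bound on $n(M)$ is harmless, because padding to length $M^{10}$ changes $E$ by a constant factor.

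\begin{theorem}\label{thm:hard}
There is an absolute constant $c>0$ such that the following hold.
\begin{enumerate}
\item For every $\beta>1$, realizability is decidable in time $\beta^n\poly(M)$ if and only if satisfiability of Boolean circuits with $\nu$ inputs and size $s$ is decidable in time $\beta^\nu\poly(s)$.
\item Assume SH and let $\gamma>0$. In no regime with $\eps,\eta\le c$ and $E\ge(\log M)^{1+\gamma}$ can the gap problem be solved in time $2^{E^{1-\gamma}}\poly(M)$.
\item For all $0<\eps,\eta\le c$ and $K\le c\,\eps^{-2}\log(1/\eta)$, the $K$-clique problem on $Q$ vertices reduces to the $(\eps,\eta)$-gap problem in time $f(\eps,\eta)\,Q^{O(1)}$, with $f$ computable and an absolute exponent.
\end{enumerate}
\end{theorem}

By the third point, the degree of the polynomial must depend on the errors unless $\mathrm{FPT}=\mathrm W[1]$, and a degree $o(\eps^{-2}\log(1/\eta))$ would give a $Q^{o(K)}$ algorithm for cliques.

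\subsection{Proof overview}

A solution to $L$ is a lottery over \emph{modes}, each consisting of a flow and a set of thresholds that the flow meets. Section~\ref{sec:master} shows that it is enough to find a nearly best mode for given prices on the constraints. Once its set of thresholds is known, the best flow is found by a small linear program. Section~\ref{sec:pricing} shows that $T$ candidate sets suffice. Section~\ref{sec:hard} contains the three reductions.

\section{Proof of Theorem \ref{thm:main}: Pricing routine induces solution to $L$}\label{sec:master}

\subsection{Modes}

An \emph{$\eps$-mode} is a triple $\mu=(C_\mu,x_\mu,N_\mu)$ of a MEC, a flow $x_\mu\in P_{C_\mu}$ and a set $N_\mu\subseteq[n]$, such that $r_i(x_\mu)\ge\sat_i-\eps$ for all $i\in N_\mu$. For a finite set $\cM$ of modes, the system $L_\eta(\cM)$ has non-negative variables $y_a$, $y_s$ and $p_\mu$, where $y_s$ is the constant $0$ for states outside MECs:
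\begin{align}
\mathbf 1[s=s_0]+\textstyle\sum_ay_a\delta(a)(s)&=\textstyle\sum_{a\in\Act(s)}y_a+y_s&&\text{for all }s,\tag{M1}\\
\textstyle\sum_{s\in C}y_s&=\textstyle\sum_{\mu:\,C_\mu=C}p_\mu&&\text{for all }C,\tag{M2}\\
\textstyle\sum_\mu p_\mu r(x_\mu)&\ge\ex,\tag{M3}\\
\textstyle\sum_\mu p_\mu(\mathbf 1[i\in N_\mu]+\eta)&\ge\pr_i&&\text{for all }i.\tag{M4}
\end{align}
Summing (M1) and (M2) gives $\sum_sy_s=\sum_\mu p_\mu=1$. Thus $p$ is a distribution on modes, and (M4) says that $i\in N_\mu$ with probability at least $\pr_i-\eta$.

\begin{lemma}\label{lem:modes}
An $(\eps,\eta)$-witness exists if and only if $L_\eta(\cM)$ is feasible for some finite set $\cM$ of $\eps$-modes. A rational solution to $L_\eta(\cM)$ can be converted in polynomial time into the non-zero part of a solution to $L(\ex,\sat-\eps,\pr-\eta)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:old} it suffices to translate between the two systems. Given a solution to $L(\ex,\sat-\eps,\pr-\eta)$, take one mode for each pair $(C,N)$ with $p:=\sum_{a\in C}x_{a,N}>0$. Its weight is $p$ and its flow is $(x_{a,N}/p)_{a\in C}$. This is a flow by constraint~4, because the variables vanish outside MECs and no action of a MEC leaves it. It gives an $\eps$-mode by constraint~6. With $y_s=\sum_Ny_{s,N}$, the other constraints give (M1)--(M4).

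Conversely, put $x_{a,N}=\sum_{\mu:\,N_\mu=N}p_\mu x_\mu(a)$. For $s\in C$, split $y_s$ among the variables $y_{s,N}$ in proportion to $\sum_{a\in C}x_{a,N}$; if all these sums vanish, then $y_s=0$ by (M2). Constraints 1--7 follow by linearity.
\end{proof}

\subsection{Generating the modes}

A \emph{pricing routine} receives a MEC $C$ and rational vectors $w,\lambda\ge0$, and lists subsets of $[n]$. For every $0$-mode $(C,x^*,N^*)$ there must be an $\eps$-mode $(C,x,N)$, with $N$ on the list, such that
\begin{equation}\label{eq:price}
w\cdot r(x)\ge w\cdot r(x^*)\qquad\text{and}\qquad\lambda(N)+\eta\lambda([n])\ge\lambda(N^*).
\end{equation}

\begin{lemma}\label{lem:master}
Suppose a pricing routine lists at most $T$ sets, in polynomial space and in time $T$ times a polynomial. Then the conclusion of Theorem~\ref{thm:main} holds for this $T$.
\end{lemma}

\begin{proof}
By Farkas' lemma, $L_\eta(\cM)$ is infeasible if and only if the following system $D_\eta(\cM)$, in variables $h_s,\theta_C\in\mathbb R$ and $w,\lambda\ge0$, is feasible:
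\begin{align}
&h_s\ge\textstyle\sum_{s'}\delta(a)(s')h_{s'}\ \ (a\in\Act(s)),\qquad h_s\ge\theta_C\ \ (s\in C),\qquad h_{s_0}+1\le w\cdot\ex+\lambda\cdot\pr,\label{eq:D1}\\
&\theta_C\ge w\cdot r(x)+\lambda(N)+\eta\lambda([n])\qquad\text{for all }(C,x,N)\in\cM.\label{eq:D2}
\end{align}
We use the ellipsoid method in the following form \cite[Theorem 6.4.1]{GLS}. Given a separation oracle for a polyhedron and a bound on the length of each defining inequality, a deterministic algorithm finds a point of the polyhedron or declares it empty. Its time is polynomial in that bound and the number of variables. We let it submit any point to the oracle before returning it.

We answer a query $(h,\theta,w,\lambda)$ as follows. First check the signs and \eqref{eq:D1}. Then, for each $C$ and each set $N$ listed for $(C,w,\lambda)$, compute a vertex $x$ maximizing $w\cdot r(x)$ over
\[
\{x\in P_C:\ r_i(x)\ge\sat_i-\eps\text{ for all }i\in N\},
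\]
if this polytope is non-empty, and check \eqref{eq:D2} for $(C,x,N)$. Return the first violated inequality. Vertices have length $\poly(M)$ whatever the query is, so the same bound holds for all answers. Hence there are $\poly(M)$ queries.

If some query violates nothing, we stop. By \eqref{eq:price} it solves $D_0(\cM)$ for every finite set $\cM$ of $0$-modes. By Lemma~\ref{lem:modes} the instance is not realizable.

Otherwise let $\cM$ be the set of modes that occurred in the answers. All answers were correct answers of a separation oracle for $D_\eta(\cM)$, and no point was accepted. So $D_\eta(\cM)$ is empty and $L_\eta(\cM)$ is feasible. This system has polynomial size. We solve it and apply Lemma~\ref{lem:modes}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The pricing routines}\label{sec:pricing}

Listing all subsets of $[n]$ is a pricing routine. This proves the first point.

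\subsection{Exact probabilities}

\begin{lemma}\label{lem:winnow}
Let $\eps>0$. There is a polynomial-time map $B\mapsto N_B$ on subsets of $[n]$ such that for every distribution $x$ on $A$ some $B$ with $|B|\le16\eps^{-2}\ln|A|$ satisfies
\[
\{i:r_i(x)\ge\sat_i\}\subseteq N_B\subseteq\{i:r_i(x)\ge\sat_i-\eps\}.
\]
\end{lemma}

\begin{proof}
Put $g_i(a)=r_i(a)-\sat_i+\eps/2$. Start with weights $u(a)=1$ and process $i=1,\dots,n$ in order. \emph{Predict} yes if $\sum_au(a)g_i(a)\ge0$, and no otherwise. If $i\notin B$, \emph{decide} as predicted. If $i\in B$, decide the opposite and multiply each $u(a)$ by $1+\eps g(a)/4$, where $g=g_i$ if the decision is yes and $g=-g_i$ if it is no. Let $N_B$ be the set of indices decided yes. Each weight is a product of at most $n$ rationals of polynomial length, so this takes polynomial time.

Given $x$, build $B$ during the pass. Put $i$ into $B$ exactly when the prediction is no although $r_i(x)\ge\sat_i$, or is yes although $r_i(x)<\sat_i-\eps$. The two inclusions then hold, and it remains to bound $|B|$. At each $i\in B$,
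\[
\sum_au(a)g(a)\le0\qquad\text{and}\qquad\sum_ax_ag(a)\ge\eps/2 .
\]
Inductively the weights are positive, so $g$ takes a non-positive and a positive value. Its values lie in an interval of length one, and therefore $|g|\le1$. So the weights stay positive, and their sum does not increase. Since $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$, the potential $\sum_ax_a\ln u(a)$ grows by at least $\eps^2/8-\eps^2/16=\eps^2/16$. It starts at $0$ and never exceeds $\ln\sum_au(a)\le\ln|A|$.
\end{proof}

List $N_B$ for all $B$ with $|B|\le k$. For a $0$-mode $(C,x^*,N^*)$, the lemma gives a listed set $N\supseteq N^*$ for which $(C,x^*,N)$ is an $\eps$-mode. Thus \eqref{eq:price} holds, and the second point follows.

\subsection{Approximate probabilities}

Let $\eps,\eta>0$. We may assume $t\le n$, since otherwise the first point is stronger. For each of the $|A|^t$ sequences $a_1,\dots,a_t$ of actions, put $v=\frac1t\sum_jr(a_j)$ and
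\[
H_v(x)=\frac3\eps\sum_i\lambda_i\max\Big\{0,\ v_i-r_i(x)-\frac\eps3\Big\}.
\]
Maximize $w\cdot r(x)$ over $x\in P_C$ subject to $H_v(x)\le\eta\lambda([n])/2$. With one auxiliary variable for each maximum, this is a linear program. If it is feasible, take an optimal $x$ and list $N=\{i:r_i(x)\ge\sat_i-\eps\}$.

\begin{lemma}
This procedure is a pricing routine.
\end{lemma}

\begin{proof}
Fix a $0$-mode $(C,x^*,N^*)$ and draw $a_1,\dots,a_t$ independently from $x^*$. Put $q=e^{-2t\eps^2/9}\le\eta/4$ and $Z=\{i:v_i<r_i(x^*)-\eps/3\}$. By Hoeffding's inequality, $\PP[i\in Z]\le q$ and
\[
\EE\max\Big\{0,\ v_i-r_i(x^*)-\frac\eps3\Big\}\le\int_{\eps/3}^\infty e^{-2tz^2}\,dz\le\frac{3q}{4t\eps}\le\frac{q\eps}3 .
\]
So the expectation of $H_v(x^*)+\lambda(Z)$ is at most $2q\lambda([n])$. Fix a sequence for which this sum is at most $\eta\lambda([n])/2$.

Then $x^*$ is feasible for the linear program, so the optimum $x$ has $w\cdot r(x)\ge w\cdot r(x^*)$. The set $Z'=\{i:r_i(x)<v_i-2\eps/3\}$ satisfies $\lambda(Z')\le H_v(x)\le\eta\lambda([n])/2$. For $i\notin Z\cup Z'$ we have $r_i(x)\ge r_i(x^*)-\eps$. Hence $N\supseteq N^*\setminus(Z\cup Z')$, which gives \eqref{eq:price}.
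\end{proof}

With Lemma~\ref{lem:master}, this completes the proof of Theorem~\ref{thm:main}.

\section{Hardness}\label{sec:hard}

We prove the three points of Theorem~\ref{thm:hard} in turn. Throughout, $\ex=0$.

\subsection{The exact problem}

With the routine that lists all sets, the only superpolynomial step in Lemma~\ref{lem:master} is the search for a set $N$ that yields a violated inequality. This is a polynomial-time property of $n$ bits, so it is expressed by a circuit with $n$ inputs and size $\poly(M)$. Fixing the bits one at a time, we find $N$ with at most $n+1$ satisfiability tests. This proves the ``if'' direction.

For the other direction, take a circuit with $\nu\ge1$ inputs. Let $n$ be the least even number with $\binom n{n/2}\ge2^\nu$, so that $n=\nu+O(\log2\nu)$. Build a circuit with inputs indexed by $\mathbb Z_n$ that, on a set of size $n/2$, computes the lexicographic rank of the set and feeds its last $\nu$ bits to the given circuit. Following Berkowitz \cite{Ber}, push the negations to the inputs and replace each negated input by a monotone circuit for ``at least $n/2$ of the other inputs are true''. This changes nothing on sets of size $n/2$. We obtain a monotone circuit of polynomial size that accepts a set of size at most $n/2$ if and only if the given circuit is satisfiable.

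The initial state of the MDP has one action leading to the output gate of each of $n$ copies of this circuit, indexed by $j\in\mathbb Z_n$. An OR gate has an action for each child. An AND gate has a single action, leading to a uniformly random child. Input $e$ of copy $j$ has a single action, which returns to the output gate of that copy and has reward $0$ in coordinate $e+j$. All other rewards are $1$. Put $\sat_i=1$ and $\pr_i=\frac12$ for all $i\in\mathbb Z_n$.

Suppose a set $U$ with $|U|\le n/2$ is accepted. Choose $j$ uniformly, and at OR gates always choose a child that is true on $U$. Only true gates are visited, so $\lr_i=1$ whenever $i-j\notin U$. This has probability at least $\frac12$.

Suppose the instance is realizable. By Lemma~\ref{lem:modes} and averaging, some $0$-mode has $|N|\ge n/2$. Its flow lies in one copy and uses a set $U$ of at most $n/2$ inputs. An OR gate with positive flow has a child with positive flow, and all children of such an AND gate have positive flow. By induction, every gate with positive flow is true on $U$. Descending from any such gate we reach an input with positive flow, so the output gate has positive flow too. Thus $U$ is accepted. As $\beta^n=\beta^\nu\poly(\nu)$, the first point follows.

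\subsection{Arbitrary errors}

Here a single state suffices. Its actions come from the following lemma, which rests on the standard fourth-moment argument.

\begin{lemma}\label{lem:ball}
For $b,d\ge1$ one can construct, in time $2^b\poly(b,d)$, a set $V$ of at most $2^b(2d)^4$ matrices in $\{\pm1\}^{b\times d}$ whose convex hull contains every matrix whose rows have Euclidean norm at most $\frac12$.
\end{lemma}

\begin{proof}
Take a uniform sample space of at most $(2d)^4$ vectors $s\in\{\pm1\}^d$ with uniform, 4-wise independent coordinates. It is obtained by reading one bit of each value of a random polynomial of degree at most three over a binary field of size between $d$ and $2d$. Let $V$ consist of the matrices with rows $\pm s,\dots,\pm s$, for all $s$ and all choices of signs.

For $u\in\mathbb R^d$, the variable $X=u\cdot s$ has $\EE X^2=\|u\|^2$ and $\EE X^4\le3\|u\|^4$. H\"older's inequality $\EE X^2\le(\EE|X|)^{2/3}(\EE X^4)^{1/3}$ gives $\EE|X|\ge\|u\|/\sqrt3$. So for every matrix $U$ with rows $u_1,\dots,u_b$ and every matrix $z$ as in the statement,
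\[
\max_{v\in V}\langle U,v\rangle\ge\EE\sum_j|u_j\cdot s|\ge\frac12\sum_j\|u_j\|\ge\langle U,z\rangle .
\]
Hence no hyperplane separates $z$ from $V$.
\end{proof}

\begin{lemma}\label{lem:csp}
Let $0<\eps\le10^{-3}$, $b\ge1$, $Q\ge2$ and $k\le10^{-5}b/\eps^2$. Given $m$ constraints, each on at most three of $k$ variables over $\mathbb Z_Q$, one can construct a one-state instance with at most $2^b(2(k+1)Q)^4$ actions and dimension at most $(k+1)Q^2+mQ^4$, in time polynomial in these bounds and the length of $\eps$, such that:
\begin{enumerate}
\item if the constraints are satisfiable, the instance is realizable;
\item if there is an $(\eps,\eta)$-witness, some assignment violates at most $3Q^4\eta\,m$ constraints.
\end{enumerate}
\end{lemma}

\begin{proof}
We add a variable with index $0$, and let a labelling $y_0,\dots,y_k\in\mathbb Z_Q$ represent the assignment $(y_u-y_0)_{u\in[k]}$. The following sets of pairs $(u,\alpha)\in\{0,\dots,k\}\times\mathbb Z_Q$ are \emph{forbidden}:
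\begin{itemize}
\item $\{(u,\alpha),(u,\alpha')\}$ for $\alpha\ne\alpha'$;
\item $\{(u,y_u):u\in U\cup\{0\}\}$, for each constraint, with variable set $U$, and each labelling of $U\cup\{0\}$ that represents a violation of it.
\end{itemize}
Distribute the $k+1$ variables over $b$ rows, at most $g=\lfloor k/b\rfloor+1$ to a row. Identify the pairs $(u,\alpha)$ with distinct positions of a $b\times gQ$ matrix, each in the row of $u$. Put $\rho=50\eps$, so that $\rho\sqrt g\le\frac12$. The actions are self-loops indexed by the set $V$ of Lemma~\ref{lem:ball} for $d=gQ$. The coordinates are as follows.
\begin{center}
\begin{tabular}{llll}
coordinate&reward of action $v$&$\sat$&$\pr$\\\hline
pair $e$&$\frac12+\frac18v_e$&$\frac12+\frac18\rho$&$1/Q$\\[2pt]
forbidden set $F$&$\frac12-\frac18\sum_{e\in F}v_e$&$\frac12-\frac18(|F|-1)\rho$&$1$
\end{tabular}
\end{center}
The rewards lie in $[0,1]$ because $|F|\le4$.

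Given a satisfying assignment, choose $y_0$ uniformly and take the labelling that represents the assignment. Let $z$ be $\rho$ at the pairs $(u,y_u)$ and $0$ elsewhere. By Lemma~\ref{lem:ball} we can play independent actions with mean $z$ forever. No forbidden set lies inside the support of $z$, and each pair lies in it with probability $1/Q$. The law of large numbers gives the first claim.

For the second claim, draw an $\eps$-mode $(C,x,N)$ from the distribution given by Lemma~\ref{lem:modes}, and put $z=\sum_vx_vv$. Call a pair \emph{selected} if its coordinate is in $N$. If the coordinate of $F$ is in $N$ and all members of $F$ are selected, then
\[
|F|(\rho-8\eps)\le\sum_{e\in F}z_e\le(|F|-1)\rho+8\eps ,
\]
so $\rho\le40\eps$, which is false. Hence each forbidden set is wholly selected with probability at most $\eta$.

Let $X_u$ be the number of selected pairs of variable $u$. Then $\EE X_u\ge1-Q\eta$, $\PP[X_u\ge2]\le Q^2\eta/2$ and $X_u\le Q$. It follows that $\PP[X_u\ne1]\le Q\eta+Q^3\eta/2\le Q^3\eta$. Let $y_u$ be the selected label if $X_u=1$, and $0$ otherwise. A constraint is violated only if $X_u\ne1$ for some $u\in U\cup\{0\}$, or one of its at most $Q^4$ forbidden sets is wholly selected. This has probability at most $4Q^3\eta+Q^4\eta\le3Q^4\eta$. Averaging finishes the proof.
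\end{proof}

\begin{proof}[Proof of the second point of Theorem~\ref{thm:hard}]
By Dinur's theorem \cite{Din}, there is a constant $\gamma_0>0$ and a polynomial-time map from 3-CNFs with $m_0$ clauses to 3-CNFs with $m\le m_0(\log m_0)^{O(1)}$ clauses that preserves satisfiability and sends unsatisfiable formulas to formulas in which every assignment violates at least $\gamma_0m$ clauses.

Let $c'=10^{-8}$. Since $E$ is unbounded and $E(M+1)\le2E(M)$, we can find $M$ with $4m/c'\le E(M)=O(m)$ in time $\poly(M)$. We may assume that $M$ is large. Round $\max\{\eps,1/M\}$ up to a power of two and use it as $\eps$. This only strengthens the reduction and lowers $E$ by a factor of at most $4$, so $m\le c'E$.

Put $b=\lfloor\frac14\log M\rfloor$, $\ell=\lceil2\cdot10^6m/\kappa\rceil$ and $Q=2^\ell$. Pack the at most $3m$ Boolean variables into $k=\lceil3m/\ell\rceil$ variables over $\mathbb Z_Q$. As $\kappa\le5b/\eps^2$ and $\eps\le10^{-3}$, we have $k\le1+1.5\cdot10^{-6}\kappa\le10^{-5}b/\eps^2$, so Lemma~\ref{lem:csp} applies. Moreover,
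\[
Q^4\le16\cdot2^{E/(2\kappa)}\le16\min\{2+n/\kappa,\ 1/\eta\}^{1/2}.
\]
Thus $3Q^4\eta\le48\sqrt\eta<\gamma_0$ if $c$ is small, and the gap problem decides satisfiability.

The dimension is at most $4mQ^2+mQ^4\le2mQ^4$. If $n\le2\kappa$, this is at most $64c'n\le n$. Otherwise, using $\log z\le2\sqrt z$, it is at most
\[
32c'\kappa\log(2+n/\kappa)\sqrt{2+n/\kappa}\le64c'\kappa(2+n/\kappa)\le128c'n\le n .
\]
There are at most $M^{1/4}(2n)^4$ actions, so the length is $O(M^{1/4}n^5\log M)\le M$.

Finally, both $\log M$ and $E^{1-\gamma}$ are $O(m^{1/(1+\gamma)})$. An algorithm as in the statement would therefore decide the original formula in time $2^{O(m^{1/(1+\gamma)})}$, contradicting SH.
\end{proof}

\begin{remark}
Lemma~\ref{lem:csp} also applies to $k$-clique on $Q\ge k$ vertices, with $\eta=0$ and $b=\lceil10^5\eps^2k\rceil$. If $\eps\le 10^{-3}$ is a power of two and $k\ge\eps^{-2}\log Q$, the instance has $M=2^{O(\eps^2k)}$ and $E=O(k\log Q)$. Time $2^{o(E)}\poly(M)$ would thus find such cliques in time $Q^{o(k)}$.
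\end{remark}

\subsection{Fixed errors}

We proceed in two steps. First we build an MDP in which the controller is asked a random question, and can keep its answers nearly deterministic only if a given circuit is satisfiable. Then we add rewards that detect whether the answers are nearly deterministic.

For $m\ge1$, let $\Gamma_m$ be an $8m\times m$ matrix over $\FF_2$ such that $\Gamma_mv$ has at least $2m$ ones for all $v\ne0$. The Gilbert--Varshamov construction finds one in time $2^{O(m)}$.

\begin{lemma}\label{lem:round}
Let $K$ exceed a suitable absolute constant, $J=8K$ and $b\ge K^3$. Given a circuit of fan-in two with $Kb$ inputs, at most $2^b$ nodes and depth at most $b^2$, one can construct in time $2^{O(b)}$ a layered acyclic MDP, called a \emph{round}, with the following properties. Near its end, chance draws a uniform question $j\in[J]$, and the controller then gives an answer $\alpha\in\FF_2^b\cup\{\bot\}$.
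\begin{enumerate}
\item If the circuit is satisfiable, there are $Z_1,\dots,Z_J\in\FF_2^b$ and a strategy that always answers $Z_j$.
\item Otherwise $\PP[\alpha=Z_j]\le\frac{15}{16}$ for all $Z_1,\dots,Z_J\in\FF_2^b$ and all strategies.
\end{enumerate}
\end{lemma}

\begin{proof}
View an input as a $K\times b$ matrix $X$ over $\FF_2$. Take a field $\FF$ of characteristic two with $b^4\le|\FF|<2b^4$, a set $H\subseteq\FF$ of size $h=\lceil\sqrt b\rceil$, and $d=\lceil2b/\log b\rceil$, so that $h^d\ge2^b$. Copying nodes as needed, arrange the circuit in layers $0,\dots,\Delta$ with $\Delta\le b^2$, each indexed by $H^d$. Layer $0$ contains the output, and layer $\Delta$ holds the entries of $X$ and zeros. A node $a$ of layer $i<\Delta$ applies a multilinear polynomial $f_a$ to two nodes $a',a''$ of layer $i+1$.

Let $\chi_a$ be the polynomial of degree less than $h$ in each of $d$ variables that is $1$ at $a$ and $0$ on the rest of $H^d$. Let $V_i$ be the sum of the $\chi_a$ over the nodes $a$ of layer $i$ that are true on $X$. For all $\omega\in\FF^d$,
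\[
V_i(\omega)=\sum_{u,v\in H^d}R_{i,\omega}(u,v),\qquad
R_{i,\omega}(u,v)=\sum_a\chi_a(\omega)\chi_{a'}(u)\chi_{a''}(v)\,f_a\big(V_{i+1}(u),V_{i+1}(v)\big).
\]
The polynomial $R_{i,\omega}$ has degree at most $2h$ in each of its $2d$ variables.

The states of the round store \emph{claims} about $X$, but never $X$ itself. The controller may always give up. The round then idles through its remaining steps, a question is still drawn, and the answer is $\bot$.

\smallskip\noindent\emph{First phase (after \cite{GKR}).}
A claim about layer $i$ has the form $V_i(\omega)+\rho V_i(\omega')=y$. Initially $i=0$, both points are the output node, $\rho=0$ and $y=1$. The claim says that $R=R_{i,\omega}+\rho R_{i,\omega'}$ sums to $y$ over $H^{2d}$. We remove the $2d$ summations one at a time. The controller picks a univariate polynomial $q$ of degree at most $2h$ with $\sum_{\xi\in H}q(\xi)=y$. Chance fixes the next variable to a uniform $\xi\in\FF$, and the new claim is that the remaining sum equals $y:=q(\xi)$.

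After $2d$ steps the claim is $R(u,v)=y$ for some $u,v\in\FF^d$. The controller picks $y_1,y_2$ that make this equation hold when substituted for $V_{i+1}(u),V_{i+1}(v)$. Chance picks a new uniform $\rho\in\FF$, and the claim becomes $V_{i+1}(u)+\rho V_{i+1}(v)=y_1+\rho y_2$.

Fix any $X$. Truthful choices keep a true claim true. If a claim is false, the chosen $q$ or $(y_1,y_2)$ differs from the truthful one, so the next claim is true with probability at most $2h/|\FF|$. Over the whole phase these probabilities add up to at most $\Delta(2d+1)\cdot2h/|\FF|\le\frac12$.

\smallskip\noindent\emph{Second phase (after \cite{AHIV}).}
The claim about layer $\Delta$ amounts to $\log|\FF|$ linear equations over $\FF_2$. Each left-hand side has the form $\sum_{u\in[K]}X_uw_u$, with $X_u$ the rows of $X$ and $w_u$ column vectors. Let $W$ be the matrix whose columns are all these $w_u$, followed by $3J+3$ transposed rows of $\Gamma_b$ that chance draws uniformly and independently. The truth of the claim depends only on $XW$. The controller picks a matrix $Y$ that equals $X'W$ for some $X'$ satisfying the claim; only $Y$ is stored. Chance draws $j$. The controller answers with a row vector $\alpha$ such that $\alpha W$ is row $j$ of $\Gamma_KY$.

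\smallskip\noindent\emph{Size.}
A state or action is described by the step number, $O(d+h)$ field elements, $O(K^2\log b)$ bits for $Y$, $j$ and the random rows, and $\alpha$. These are $O(b)$ bits in total. The legal moves can be computed in time $2^{O(b)}$.

\smallskip\noindent\emph{Correctness.}
If $X$ satisfies the circuit, the controller plays truthfully, picks $Y=XW$ and answers row $j$ of $\Gamma_KX$. Now let the circuit be unsatisfiable, and let $Z$ be the matrix with rows $Z_j$. It suffices to show that with probability at least $\frac12$ the controller gives up before $j$ is drawn, or $ZW$ and $\Gamma_KY$ differ in at least $J/8$ rows.

Suppose first that $Z$ differs from some $\Gamma_KX$ in at most $J/8$ rows. The initial claim is false for this $X$. So with probability at least $\frac12$ the controller gives up or the last claim is false, in which case $Y\ne XW$. Then $\Gamma_KY$ and $\Gamma_KXW$ differ in at least $J/4$ rows, and hence $\Gamma_KY$ and $ZW$ differ in at least $J/8$ rows.

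Suppose now that there is no such $X$, and let $I\subseteq[J]$ have size at least $7J/8$. Some column of $Z$, restricted to $I$, is outside the column space of $\Gamma_K$ restricted to $I$. So there is a row vector $a$ supported on $I$ with $a\Gamma_K=0$ and $aZ\ne0$. Each random column $w$ of $W$ has $aZw\ne0$ with probability at least $\frac14$. Thus $\PP[aZW=0]\le(3/4)^{3J+3}\le2^{-J-1}$. If $aZW\ne0$, then $ZW$ agrees with no $\Gamma_KY$ on all rows in $I$. A union bound over $I$ completes the proof.
\end{proof}

\begin{proof}[Proof of the third point of Theorem~\ref{thm:hard}]
Round $\eps$ up to a power of two and put
\[
\theta=1024\eps,\qquad K_0=\Big\lfloor\frac{\ln(1/\eta)}{8\theta^2}\Big\rfloor,\qquad J=8K_0,\qquad s=J\theta^2 .
\]
If $c$ is small, then $K_0\ge K$, the number $\theta$ is small, and $K_0$ and $s$ are large. Also $\eta\le e^{-s}$. The existence of a $K$-clique is expressed by a circuit with $K\lceil\log Q\rceil$ inputs, size $Q^{O(1)}$ and depth $O(\log Q)$, as we may assume $K\le Q$. Pad its inputs and apply Lemma~\ref{lem:round} with $K_0$ and $b=K_0^3+O(\log Q)$.

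\smallskip\noindent\emph{The instance.}
Let the round have $\Lambda$ steps. Append $\Lambda$ deterministic \emph{paying} steps that remember $(j,\alpha)$, the last of which returns to the start. The MDP consists of one copy of this cycle for each $\tau\in\{\pm1\}^J$, and an initial state with an action leading to each copy.

For $g\in[8b]$ put $e_g(\alpha)=(-1)^{(\Gamma_b\alpha^\top)_g}$ and $e_g(\bot)=0$. The coordinates are the pairs $(\mathbf g,\zeta)\in[8b]^J\times\{\pm1\}^J$. A paying step for $(j,\alpha)$ in copy $\tau$ has reward $\frac12+\frac12\zeta_j\tau_je_{g_j}(\alpha)$ in coordinate $(\mathbf g,\zeta)$. All other rewards are $\frac12$. Every value threshold is $\frac12+\frac\theta4$, and every probability threshold is
\[
p^*=\PP[S_J\ge\theta J],
\]
where $S_J$ is a sum of $J$ independent uniform signs. There are $(16b)^J=2^{O(b)}$ coordinates, so the construction takes time $2^{O(b)}$, as required.

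We need Kolmogorov's lower bound \cite[Lemma 8.1]{LT}: for every $\gamma>0$, if $\theta$ is small enough and $J\theta^2$ is large enough, then $p^*\ge\exp(-(1+\gamma)J\theta^2/2)$. With $\gamma=1/128$ we obtain
\begin{equation}\label{eq:tail}
p^*-\eta\ge e^{-129s/256}-e^{-s}>e^{-130s/256}.
\end{equation}

\smallskip\noindent\emph{A clique exists.}
Choose $\tau$ uniformly and always answer $Z_j$. The mean payoff in coordinate $(\mathbf g,\zeta)$ is almost surely $\frac12+\frac1{4J}\sum_j\zeta_j\tau_je_{g_j}(Z_j)$. The sum is distributed as $S_J$, so the instance is realizable.

\smallskip\noindent\emph{No clique exists.}
Let $x$ be any flow, say in copy $\tau$. By flow conservation each layer has mass $1/(2\Lambda)$. By induction over the layers, $2\Lambda x_a$ is the probability that $a$ is used in one cycle when actions are chosen in proportion to $x$. For this strategy put $u_j(g)=\EE[e_g(\alpha)\mid j]$ and $\pi_j=\max_{z\ne\bot}\PP[\alpha=z\mid j]$. Then
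\[
r_{(\mathbf g,\zeta)}(x)=\frac12+\frac1{4J}\sum_j\zeta_j\tau_ju_j(g_j),
\]
and $\sum_j\pi_j\le\frac{15}{16}J$ by Lemma~\ref{lem:round}. The average of $e_g(\alpha)e_g(\alpha')$ over $g$ is $1$ if $\alpha=\alpha'\ne\bot$, and at most $\frac12$ otherwise. Applying this to two independent answers to $j$ gives $v_j:=\EE_g\,u_j(g)^2\le(1+\pi_j)/2$. Hence $\sum_jv_j\le\frac{31}{32}J$.

Now draw the coordinate $(\mathbf g,\zeta)$ uniformly, so that the $J$ summands are independent. Since $\cosh(\theta u)-1\le u^2(\cosh\theta-1)$ for $|u|\le1$,
\[
\EE\exp\Big(\theta\sum_j\zeta_j\tau_ju_j(g_j)\Big)\le\prod_j\big(1+v_j(\cosh\theta-1)\big)\le e^{\frac{31}{32}J(\cosh\theta-1)}\le e^{125s/256}
\]
for small $\theta$. A coordinate reaches its value threshold minus $\eps$ only if the sum is at least $(\theta-4\eps)J=\frac{255}{256}\theta J$. By Markov's inequality, the fraction of such coordinates is at most $e^{-130s/256}$. By \eqref{eq:tail}, every $\eps$-mode therefore has $|N|<(p^*-\eta)n$. Summing (M4) over $i$ and applying Lemma~\ref{lem:modes} shows that there is no $(\eps,\eta)$-witness.
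\end{proof}

\section{Pareto curve approximation and complexity summary}

\begin{corollary}
Given $G,r,\sat,\pr$ and $\eps>0$, one can compute in time $M^{O(\eps^{-2}\log2n)}$ a list of strategies, all satisfying $\PP^\sigma[\lr_i\ge\sat_i-\eps]\ge\pr_i$ for every $i$, with the following property. Whenever $(\ex,\sat,\pr)$ is realizable, some listed strategy has expected mean payoff at least $\ex-\eps$.
\end{corollary}

\begin{proof}
For every average $v$ of $\lceil2\eps^{-2}\rceil\lceil\log4n\rceil$ reward vectors, run $(\eps,0)$-synthesis with expectation threshold $v-\eps/2$, and list the witnesses found. The time bound follows from the second point of Theorem~\ref{thm:main}.

Let $\ex$ be realizable, and put $\bar x=\sum_\mu p_\mu x_\mu$ for a solution given by Lemma~\ref{lem:modes}. Then $r(\bar x)\ge\ex$, and $r(\bar x)$ is itself a realizable expectation threshold. Sampling from $\bar x$, Hoeffding's inequality and a union bound give an average $v$ with $\|v-r(\bar x)\|_\infty\le\eps/2$. So $v-\eps/2$ is realizable and is at least $\ex-\eps$.
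\end{proof}

Table~\ref{tab:sum} collects the bounds.

\begin{table}[h]
\centering
\caption{Synthesis for rewards in $[0,1]$. The bound of \cite{CKK} is $\poly(M,2^n)$ in every row. The last column assumes that $\eps$ and $\eta$ are below an absolute constant.}\label{tab:sum}
\smallskip
\small
\begin{tabular}{|l|l|l|}\hline
Errors&Time [Thm.~\ref{thm:main}]&Hardness [Thm.~\ref{thm:hard}]\\\hline
$\eps=\eta=0$&$2^n\poly(M)$&same base as circuit satisfiability\\
$\eps>0$, $\eta=0$&$M^{O(\eps^{-2}\log2n)}$&as in the last row\\
$\eps,\eta>0$ fixed&$M^{O(\eps^{-2}\log(1/\eta))}$&cliques of size $\Omega(\eps^{-2}\log(1/\eta))$\\
arbitrary&$2^{O(E)}\poly(M)$&not $2^{E^{1-\gamma}}\poly(M)$ under SH, if $E\ge(\log M)^{1+\gamma}$\\\hline
\end{tabular}
\end{table}

\section{Conclusion}

The exponential cost of many satisfaction constraints comes from meeting the value thresholds exactly. A fixed error in those thresholds makes synthesis quasi-polynomial, and a further fixed error in the probabilities makes it polynomial. The expectation constraints never need to be relaxed.

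Our reductions are unconditional, but the lower bounds drawn from them rest on the hardness of satisfiability or of cliques. Under SH alone, they determine the exponent $E$ only up to a factor $E^{o(1)}$. We leave open whether the approximate problem, like the exact one, is equivalent to circuit satisfiability, with $\Theta(E)$ inputs.

\end{document}
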